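# Exact N^{-1/3} law for the Lyapunov instability of a long-range system with vanishing noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ behavior of the largest Lyapunov exponent $\lambda$ of $N$ fully coupled rotators in the homogeneous phase. The angles are subject to a Gibbs-preserving noise whose strength tends to zero as $N\to\infty$, possibly as a small power of $N$. For every temperature $T>1/2$ we prove matching upper and lower bounds, which give $N^{1/3}\lambda\to(\pi/8)^{1/6}T^{1/2}(T-1/2)^{-2/3}$. The limit does not depend on the noise strength, and it concerns the infinite-time exponent of a single trajectory. For the isolated system we prove instead a bound linear in the energy density $U$, which excludes $\lambda\sim\sqrt U$ as the limiting low-energy behavior at fixed $N$.

---

The Hamiltonian mean-field model [1] is the standard setting for asking how microscopic chaos disappears in the continuum limit. Latora, Rapisarda and Ruffo [2] found numerically that its largest Lyapunov exponent (LLE) decays as $N^{-1/3}$ above the critical energy $U_c=3/4$. They explained this by replacing the positions in the tangent equations by random numbers and using the scaling of products of random matrices [3].

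Several estimates of the prefactor followed. Firpo [4] modeled the curvature along a trajectory as a Gaussian process. Anteneodo, Vallejos and Maia [5,6] used random matrices and a truncated cumulant expansion, in both cases exchanging the logarithm with the average. Ginelli et al. [7] and Takeuchi et al. [8] stressed that the global coupling in tangent space cannot be discarded (see also [9]). All these arguments are heuristic.

Rigorous lower bounds and asymptotic formulas are known for several weakly noisy systems of fixed dimension [10–12]. To our knowledge, no lower bound of order $N^{-1/3}$ has been proved for this model, with or without noise. In this letter we keep the full nonlinear dynamics and add only a vanishing diffusion of the angles. We obtain three results.

1) In the whole homogeneous phase, $N^{1/3}\lambda$ converges to
$$\Lambda(T)=\Big(\frac{\pi}{8}\Big)^{1/6}\frac{T^{1/2}}{(T-1/2)^{2/3}},\qquad T=2U-1.\tag{1}$$

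2) The prefactor is set by the slowest particles: $\Lambda^3/N$ is the maximum over $p$ of the screened momentum diffusion coefficient. Half of $\Lambda^3$ comes from the off-diagonal part of the Hessian.

3) Without noise, the canonical mean of the LLE is at most $4U(1+\ln 2N)$.

Results 1 and 2 require the noise. We do not claim them for the strictly isolated system.

The energy is
$$H=\frac12\sum_j p_j^2+V,\qquad V=\frac1{2N}\sum_{i,j}[1-\cos(q_i-q_j)].$$
Put $e_j=e^{iq_j}$ and $M=N^{-1}\sum_je_j$, so that the force is $F_j=\mathrm{Im}(M\bar e_j)$. With independent Brownian motions $W_j$ and $\gamma=\sigma/T$, the dynamics is
$$dq_j=(p_j+\gamma F_j)\,dt+\sqrt{2\sigma}\,dW_j,\qquad dp_j=F_j\,dt.\tag{2}$$
For $\sigma=0$ these are Hamilton's equations. The added terms are an overdamped Langevin motion of the angles, so the Gibbs measure $\propto e^{-H/T}$ is invariant. We start from this measure.

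The infinitesimal separation $v=(x,y)=(\delta q,\delta p)$ of two orbits driven by the same noise obeys
$$\dot x=y+\gamma D,\qquad \dot y=D,\qquad D_j=-(V''x)_j=\mathrm{Re}(S\bar e_j)-x_j\mathrm{Re}(M\bar e_j),\tag{3}$$
where $S=N^{-1}\sum_je_jx_j$. All norms are Euclidean, and
$$\|D\|\le\sqrt N|S|+|M|\,\|x\|\le2\|x\|.\tag{4}$$

Uniform rotations and boosts have exponent zero. We therefore work in the invariant subspace $\sum x_j=\sum y_j=0$ and draw $v(0)$ uniformly on its unit sphere. By Oseledets' theorem, $\lambda=\lim_{t\to\infty}t^{-1}\ln\|v(t)\|$ exists almost surely and is the largest exponent in that subspace.

**Theorem.** *There is an absolute constant $a>0$ with the following property. If $T>1/2$, $\sigma=\sigma_N\to0$ and $\sigma_N\ge N^{-a}$, then*
$$\mathbb E\,\big|N^{1/3}\lambda-\Lambda(T)\big|\to0 .$$

We first use linear response, in the spirit of [13], to reduce (3) to small random kicks. We then construct two functions, both close to $\ln\|v\|^2$, whose drifts bound $\lambda$ from above and from below. The rescaling of $y$ used below is that of Pinsky and Wihstutz [14].

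We need two time scales, $\ell=\sigma^{-1}\ln^2N$ and $L=\ell^b$, and the following conventions.

- $O_t(X)$ denotes a quantity bounded by $Ct^{C'}X$, with $C$ independent of $N$ and an absolute exponent $C'$.
- A quantity is *negligible* if it is $O(N^{-n})$ for every $n$. An example is $e^{-\sigma\ell}$.
- An event is *likely* if its complement has negligible probability.

The absolute constant $b\ge4$ is fixed after Lemma 3. Since $\ell\le N^{2a}$, we can then choose $a$ so small that $O_L(N^{-c})=o(1)$ for each of the finitely many exponents $c>0$ that occur. Throughout, $N$ is large.

Let $f$ be the Maxwell density at temperature $T$. Call $(q,p)$ *typical* if

- $\max_j|p_j|\le\ln N$;
- the empirical distribution function of the $p_j$ is uniformly within $N^{-1/2}\ln N$ of that of $f$;
- $|N^{-1}\sum_je^{inq_j+ip_jt}|\le N^{-1/2}\ln N$ for $n=1,2$ and $0\le t\le N$.

For independent uniform angles and Maxwellian momenta, typicality is likely by the Hoeffding and Dvoretzky–Kiefer–Wolfowitz inequalities, with a fine grid in $t$. Under that law, the Gaussian transformation and $\langle e^{s\cos q}\rangle\le e^{s^2/4}$ give $\langle e^{cN|M|^2}\rangle\le(1-c)^{-1}$ for $c<1$. The relative Gibbs density is proportional to $e^{N|M|^2/2T}$, so for $T>1/2$ it has a bounded moment of some order greater than one. By Hölder's inequality and stationarity, typicality is likely at every fixed time.

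Now condition on a typical initial configuration and on $v$. In the lemmas, $q_j,p_j,x_j,y_j$ without a time argument are initial values. The free phases
$$e_j^0(t)=\exp i\big(q_j+p_jt+\sqrt{2\sigma}W_j(t)\big)$$
are independent. For $s\le t$,
$$\mathbb Ee^0_j(t)=e^{iq_j+(ip_j-\sigma)t},\quad \mathbb Ee^0_j(t)\bar e^0_j(s)=e^{(ip_j-\sigma)(t-s)},\quad \mathbb Ee^0_j(t)e^0_j(s)=e^{2iq_j+ip_j(t+s)-\sigma(t+3s)}.\tag{5}$$

Let $\chi_j$ be any of the three variables averaged in (5), and let $z$ be a fixed vector. It is likely that
$$\Big|\frac1N\sum_jz_je^{ip_ju}(\chi_j-\mathbb E\chi_j)\Big|\le\frac{\|z\|\ln N}{N}\qquad\text{for all }s,t,u\in[0,N].\tag{6}$$
This follows from Hoeffding's inequality on a grid of mesh $N^{-10}$, on whose intervals the Brownian oscillations are likely below $N^{-4}$. Taking $z_j=1$ and using typicality gives, for times up to $t_*\in[\ell,2L]$,
$$\begin{aligned}
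M_0(t):=\frac1N\sum_j e^0_j(t)&=O_{t_*}(N^{-1/2}),\\
\frac1N\sum_j e^{ip_ju}e^0_j(t)e^0_j(s)&=O_{t_*}(N^{-1/2}),\\
\frac1N\sum_j e^{ip_ju}e^0_j(t)\bar e^0_j(s)&=e^{-\sigma(t-s)-T(t-s+u)^2/2}+O_{t_*}(N^{-1/2}).
\end{aligned}\tag{7}$$

Screening is described by
$$k(t)=\tfrac12(t+\gamma)e^{-\sigma t-Tt^2/2},\qquad \varepsilon_\sigma(\omega)=1-\int_0^\infty k(t)e^{-i\omega t}dt .$$
As $\sigma\to0$, $\int k\to1/(2T)<1$, and $\varepsilon_\sigma$ tends uniformly to the dielectric function $\varepsilon$. Hence $\int ke^{ct}dt$ stays bounded away from one, from below, for some $c=c(T)>0$. Let $\mathcal G=\sum_{n\ge0}(k*)^n$, where $*$ is convolution on $[0,t]$. Then $\mathcal G$ is bounded in the supremum norm, also with the weights $e^{\sigma t}$ and $e^{ct}$.

Since $k\ge0$, we have $\varepsilon_\sigma(0)\le|\varepsilon_\sigma|\le2$. With $\varepsilon(0)=1-1/(2T)$, formula (1) reads
$$\Lambda^3=\frac{\pi f(0)}{2\varepsilon(0)^2}=\max_p\frac{\pi f(p)}{2|\varepsilon(p)|^2}.\tag{8}$$
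The function being maximized is $N$ times the known test-particle diffusion coefficient [15].

**Lemma 1.** *Write $O=O_{t_*}$, $e_j(t)=e^0_j(t)e^{i\varphi_j(t)}$ and $S_*=\sup_{t\le t_*}|S(t)|$. On the event (7), the following hold for all $v$ and all $t\le t_*$.*

*(a) $M$, $\varphi_j$ and $p_j(t)-p_j$ are $O(N^{-1/2})$, and $M=\mathcal GM_0+O(N^{-1})$.*

*(b) $S=\mathcal G(S_0+S_1)+O(N^{-3/2}\|x\|+N^{-1}\|y\|+N^{-1/2}S_*)$, where*
$$S_0(t)=\frac1N\sum_je^0_j(t)(x_j+ty_j),\qquad S_1(t)=-\int_0^t(t-s+\gamma)\bar M(s)\frac1N\sum_jx_je^0_j(t)e^0_j(s)\,ds.$$

*(c) $S_*=O(N^{-1/2}\|v\|)$, $\|v(t)\|=O(\|v\|)$ and $\|v\|=O(\|v(t)\|)$.*

*Proof.* By (2),
$$i\varphi_j(t)=\tfrac12\int_0^t(t-s+\gamma)(M\bar e_j-\bar Me_j)(s)\,ds .$$
Let $M_*$ be the running maximum of $|M|$. Expanding $e^{i\varphi_j}$ to first order and using (7) gives
$$M=M_0+k*M+O(N^{-1/2}M_*+M_*^2).$$
Apply $\mathcal G$. By continuity $M_*$ never reaches $N^{-2/5}$, and (a) follows.

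Next, $x_j(t)=x_j+ty_j+\xi_j(t)$, with $\xi_j(t)=\int_0^t(t-s+\gamma)D_j(s)\,ds$. By (4) and (a), $\|\xi\|=O(\sqrt NS_*+N^{-1/2}\|v\|)$. Up to the error stated in (b), the Cauchy–Schwarz inequality gives
$$S(t)=S_0(t)+\frac1N\sum_je^0_j(t)\big(i\varphi_j(t)x_j+\xi_j(t)\big).$$
At the same cost we may replace $e_j(s)$ by $e^0_j(s)$ and $x_j(s)$ by $x_j$ inside the integrals. The terms $x_jM\bar e^0_j$ then cancel, and the bracket becomes
$$\int_0^t(t-s+\gamma)\big[\tfrac12S\bar e^0_j+\tfrac12\bar Se^0_j-x_j\bar Me^0_j\big](s)\,ds .$$
By (7), its contribution is $k*S+S_1+O(N^{-1/2}S_*)$. This proves (b).

Since $S_0=O(N^{-1/2}\|v\|)$ and $S_1=O(N^{-1}\|v\|)$, the first two bounds in (c) follow from (b) and (4). For the third, integrate backwards:
$$x(s)=x(t)-(t-s)y(t)+\int_s^t(u-s-\gamma)D(u)\,du .$$
Inserting this in $S(s)$ and using (a), (4) and (7) gives
$$|S(s)|\le\int_s^tk(u-s)|S(u)|\,du+O\big(N^{-1/2}\|v(t)\|+N^{-1/2}\sup\nolimits_{[0,t]}|S|\big).$$
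Hence $\sup_{[0,t]}|S|=O(N^{-1/2}\|v(t)\|)$, and (4) gives $\|v\|=O(\|v(t)\|)$. ∎

The tangent vector is correlated with the angles, so $S$ could a priori be as large as $N^{-1/2}\|v\|$. The next lemma shows that Landau damping removes this coherent part. Call a state $(q,p,v)$ *good* if $(q,p)$ is typical and
$$\frac1N\sum_je^{iq_j+ip_ju}(x_j+uy_j)=O_\ell(N^{-1}\|v\|)\qquad(0\le u\le\ell),\tag{9}$$
with the constants supplied by the proof below.

**Lemma 2.** *The state at time $t$ is likely good, uniformly in $t\ge2\ell$.*

*Proof.* By the Markov property we may take $t=2\ell$, a typical initial configuration and an arbitrary $v$ with $\|v\|=1$. Write $O=O_\ell$.

By Lemma 1 and (6), $S=\mathcal G\,\mathbb ES_0+O(N^{-1})$. Since $\mathbb ES_0(s)=O(e^{-\sigma s})$, we get $S(s)=O(N^{-1})$ for $s\ge\ell$. By Lemma 1(a,c), the sum (9) at time $t$ equals
$$\frac1N\sum_je^{ip_ju}e^0_j(t)\Big[x_j+(t+u)y_j+\int_0^t(t+u-s+\gamma)\,\mathrm{Re}(S\bar e^0_j)(s)\,ds\Big]+O(N^{-1}).$$
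The first two terms contribute $O(N^{-1})$ by (5) and (6).

In the integral use (7). Its error terms contribute $O(N^{-1/2}S_*)=O(N^{-1})$. Its main term is negligible for $s\le\ell$, and multiplies $S(s)=O(N^{-1})$ for $s\ge\ell$. Finally, Lemma 1(c) allows us to replace $\|v\|$ by $\|v(t)\|$. ∎

Set $Y=N^{1/3}y$, $w=(x,Y)$, $h=LN^{-1/3}$ and $\tilde e_j=e^0_j-\mathbb Ee^0_j$. The kick received by particle $i$ is
$$Z_i=N^{-2/3}\sum_j(x_j-x_i)\beta_{ij},\qquad\beta_{ij}=\mathrm{Re}\int_\ell^{\ell+L}\overline{\tilde e_i}\;\mathcal G\tilde e_j\,dt .$$
Its variance involves the kernel
$$\kappa(p,p')=\pi\int\frac{P_\sigma(\omega-p)P_\sigma(\omega-p')}{|\varepsilon_\sigma(\omega)|^2}\,d\omega,\qquad P_\sigma(\omega)=\frac{\sigma}{\pi(\sigma^2+\omega^2)} .$$
This kernel is symmetric and positive semidefinite, and
$$\frac\pi4P_{2\sigma}(p-p')\le\kappa(p,p')\le\frac{\pi P_{2\sigma}(p-p')}{\varepsilon_\sigma(0)^2},\qquad|\partial_p\ln\kappa|\le\frac1\sigma.\tag{10}$$
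For typical momenta, $\kappa_{ij}=\kappa(p_i,p_j)$ therefore satisfies
$$\kappa_{ij}\ge c/\ell,\qquad N^{-1}\sum_j\kappa_{ij}\le2\Lambda^3+o(1).\tag{11}$$

**Lemma 3.** *Starting from a good state, it is likely that $\|Z\|=O_L(N^{-1/6}\|w\|)$ and*
$$w(\ell)=w+O_\ell(N^{-1/6}\|w\|),\qquad w(\ell+L)-w(\ell)=(hY,Z)+O_L(N^{-1/2}\|w\|).\tag{12}$$
*Moreover $\mathbb EZ=0$ and, for all real $\alpha_i$,*
$$\iota_i:=\frac{\mathbb EZ_i^2}{h}=\frac{1+o(1)}N\sum_j\kappa_{ij}(x_j-x_i)^2,\qquad\mathbb E\Big(\sum_i\alpha_iZ_i\Big)^2\le2h\sum_i\alpha_i^2\iota_i.\tag{13}$$

*Proof.* Take $t_*=\ell$ or $t_*=\ell+L$. By (5), (6) and (9), $S_0=O_{t_*}(N^{-1}\|w\|)$. By Lemma 1(b) the same holds for $S$, so $\|D\|=O_{t_*}(N^{-1/2}\|w\|)$. This gives the first estimate in (12) and the $x$-component of the second.

By (5) and (6), $S_1(t)=O_L\big((N^{-1}e^{-\sigma t}+N^{-3/2})\|x\|\big)$. For $t\ge\ell$, all terms carrying a factor $e^{-\sigma t}$ are negligible, also after applying $\mathcal G$. Since $\|y\|\le N^{-1/3}\|w\|$, for such $t$ we have
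$$S=\frac1N\sum_jx_j\,\mathcal G\tilde e_j+O_L(N^{-4/3}\|w\|),\qquad M=\frac1N\sum_j\mathcal G\tilde e_j+O_L(N^{-1}),$$
and $e_i=\tilde e_i+O_L(N^{-1/2})$. Substitution in (3) gives
$$N^{1/3}\int_\ell^{\ell+L}D\,dt=Z+O_L(N^{-1/2}\|w\|).$$
This proves (12) and the bound on $\|Z\|$.

For $i\ne j$, the variable $\beta_{ij}$ is centered separately in $W_i$ and in $W_j$. Thus $\mathbb EZ=0$, and variables belonging to different unordered pairs are uncorrelated. Writing
$$\sum_i\alpha_iZ_i=N^{-2/3}\sum_{i<j}(x_j-x_i)(\alpha_i\beta_{ij}-\alpha_j\beta_{ji})$$
gives the inequality in (13).

After time $\ell$, (5) shows that $\mathbb E\tilde e_i(t)\tilde e_i(s)$ is negligible. Up to negligible errors, $\tilde e_i$ and $\mathcal G\tilde e_j$ also have stationary covariances $C_i$ and $C'_j$, with spectral densities $P_\sigma(\omega-p_i)$ and $P_\sigma(\omega-p_j)|\varepsilon_\sigma(\omega)|^{-2}$. Since $|C_i(u)|=e^{-\sigma|u|}$ and $C_j'$ is bounded, Parseval's identity gives
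$$\mathbb E\beta_{ij}^2=\frac12\int_{-L}^L(L-|u|)\,\overline{C_i(u)}\,C'_j(u)\,du+o(1)=L\kappa_{ij}+O(\sigma^{-2}).$$
By (11) the relative error is $O(\ell^3/L)=o(1)$. ∎

Now let $\Phi(w)$ be a smooth function with
$$|\Phi(w)-\ln\|w\|^2|\le C\ln N,\qquad\|\nabla^n\Phi(w)\|\le C\ell^{3n}\|w\|^{-n}\quad(n=1,2,3).\tag{14}$$
We claim that, starting from a good state,
$$\mathbb E\big[\Phi(w(\ell+L))-\Phi(w(\ell))\big]=\mathcal A\Phi+o(h),\qquad\mathcal A\Phi:=hY\!\cdot\!\nabla_x\Phi+\tfrac12\mathbb E\,\nabla_Y^2\Phi[Z,Z].\tag{15}$$

To see this, expand both values to second order around $w$ and use (12). The term linear in $Z$ has mean zero. The cross term $\nabla^2\Phi[w(\ell)-w,(0,Z)]$ contributes $O_\ell(N^{-1/6}\sqrt h)=O_\ell(h/\sqrt L)$, because $\mathbb E\|Z\|^2\le Ch\|w\|^2$ by (11) and (13). We fix $b$ so that this is $o(h)$.

All other errors are $O_L(N^{-1/2})=o(h)$. The unlikely event contributes negligibly, since the increment of $\Phi$ is always at most $C(L+\ln N)$ in absolute value, and always $\|Z\|\le CLN^{1/3}\|w\|$. This proves (15).

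For $\mu>0$ introduce the quadratic forms
$$Q_0(x,Y)=(Y+\mu x)^2+\mu^2x^2,\qquad\mathcal Q=\sum_iQ_0(x_i,Y_i).$$
They satisfy $Y\partial_xQ_0=2\mu Q_0-4\mu^3x^2$. This identity encodes the cubic equation familiar from second-moment calculations [3,5,6], and it gives
$$\mathcal{AQ}=h\Big(2\mu\mathcal Q-4\mu^3\|x\|^2+\sum_i\iota_i\Big).\tag{16}$$

*Proof of the upper bound.* Since $\kappa$ is symmetric and positive semidefinite, (11) and (13) give
$$\sum_i\iota_i\le(4\Lambda^3+o(1))\|x\|^2.\tag{17}$$
The terms $x_i^2$ and $x_j^2$ contribute equally here. They come from the diagonal and off-diagonal parts of the Hessian, respectively.

For $\mu>\Lambda$, concavity of the logarithm gives $\mathcal A\ln\mathcal Q\le\mathcal{AQ}/\mathcal Q\le2\mu h$. Apply (15) on each interval $[nL,(n+1)L]$, conditioning at time $nL-\ell$ and using Lemma 2. Multiply by the indicator of an event $E$ determined at some finite time, and sum over all later intervals. We obtain
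$$N^{1/3}\,\mathbb E[\lambda\mathbf 1_E]\le\mu\,\mathbb P(E)+o(1),\tag{18}$$
uniformly in $E$. Since $\lambda$ is bounded, approximation at fixed $N$ extends (18) to all events. The choice $E=\{N^{1/3}\lambda>\mu\}$ gives $\mathbb E(N^{1/3}\lambda-\mu)_+\to0$.

*Proof of the lower bound.* Fix $\mu<\Lambda$. A vector can grow too slowly for three reasons:

- it may be supported on fast particles;
- it may be nearly constant among particles of similar momentum;
- it may be localized on a few particles, so that its logarithm grows more slowly than its second moment suggests.

We construct one function $\Phi$ that deals with all three.

Fix a small $r>0$. The *cells* $A$ are the intervals $[jr\sigma,(j+1)r\sigma)$ contained in $[-r,r]$, with midpoints $p_A$. Let $m$ be a fixed integer, chosen below, and put $n=\lfloor(1-r)f(r)r\sigma N/m\rfloor$. In a typical configuration we can select, in each cell, $m$ disjoint *packets* $\mathcal P_{gA}$ of $n$ particles, $g=1,\dots,m$. For now we assume only that the state is good and that $|p_i-p_A|\le r\sigma$ for $i\in\mathcal P_{gA}$. In this proof a bar denotes the average over $g$.

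Put
$$d_{AB}=e^{-3r}\frac{mn}N\kappa(p_A,p_B),\qquad d_A=\sum_Bd_{AB}\le C .$$
Let $\Gamma$ be the Perron eigenvalue of the symmetric positive matrix $d_A\delta_{AB}+d_{AB}$. Let $(c_A)$ be its positive eigenvector, normalized by $\max c_A=1$.

Testing with a constant vector shows that $\Gamma$ is at least twice the mean of the $d_A$. We compare this sum with an integral by (10), and use the fact that $P_\sigma$ is an approximate identity:
$$\liminf_{N\to\infty}\Gamma\ge e^{-4r}(1-r)f(r)\,\frac\pi r\int_{-r}^r\frac{d\omega}{|\varepsilon(\omega)|^2}.$$
By (8), the right side tends to $4\Lambda^3$ as $r\to0$. Hence we can fix $r$ and $\eta\in(0,1)$, independently of $m$, such that $(1-\eta)\Gamma\ge4\mu^3$.

Let $\hat x_i,\hat Y_i$ be the deviations of $x_i,Y_i$ from their means over the packet of $i$. Define
$$X_{gA}=\sum_{i\in\mathcal P_{gA}}\hat x_i^2,\qquad X_g=\sum_Ac_AX_{gA},\qquad J_g=\sum_Ac_A(\Gamma-d_A)X_{gA},$$
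$$Q_g=\sum_Ac_A\sum_{i\in\mathcal P_{gA}}Q_0(\hat x_i,\hat Y_i),\qquad I_g=\sum_Ac_A\sum_{i\in\mathcal P_{gA}}\iota_i .$$
Then $0\le J_g\le CQ_g$. We claim that, with constants independent of $m$,
$$I_g\ge\Gamma X_g-J_g+\bar J\ge\bar J,\qquad I_g\ge\frac{c\|x\|^2}{m\ell^2},\qquad \bar I\le CI_g.\tag{19}$$

For the first claim, the sum of $(x_i-x_j)^2$ over $\mathcal P_{gA}\times\mathcal P_{g'B}$ is at least $n(X_{gA}+X_{g'B})$. By (10) and (13),
$$I_g\ge\sum_{A,B}c_Ad_{AB}(X_{gA}+\bar X_B).$$
Now use the eigenvalue equation $\sum_Ac_Ad_{AB}=(\Gamma-d_B)c_B$.

For the second, keep only a cell with $c_A=1$. Use (11), $n\ge cN/(m\ell)$ and $\sum_j(x_j-x_i)^2\ge\|x\|^2$. The last inequality holds because $\sum x_j=0$.

For the third, let $i$ and $i'$ be selected particles of the same cell. The triangle inequality, (10) and (11) give $\iota_{i'}\le C\iota_i+C(x_i-x_{i'})^2$. Also $\kappa_{ii'}/N\ge c/(mn)$. Hence the average of $\iota_{i'}$ over the $mn$ choices of $i'$ is at most $C\iota_i$. Summing over $i\in\mathcal P_{gA}$, and over $A$ with weights $c_A$, completes the proof of (19).

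With $\tau=\ell^{-3}$ and $\theta\in(1/2,1)$, define
$$R_g=Q_g+\tau\mathcal Q,\qquad\Phi=\frac1\theta\ln\sum_{g=1}^mR_g^\theta .$$
Since $c\tau\|w\|^2\le R_g\le C\|w\|^2$, the conditions (14) hold.

By (13), centering $Z$ within a packet removes at most a fraction $2/n$ of its mean square. Therefore
$$\mathcal AQ_g\ge h\big[2\mu Q_g-4\mu^3X_g+(1-2/n)I_g\big].$$
By (19), $\tau\|x\|^2=o(1)\min_gI_g$. Combining this with (16), the first claim in (19) and $(1-\eta)\Gamma\ge4\mu^3$, we get
$$\mathcal AR_g\ge h\big[2\mu R_g+\tfrac\eta2I_g+(1-\eta)(\bar J-J_g)\big].\tag{20}$$

The value of $\mathcal A\Phi$ is unchanged when $w$ is rescaled, so we normalize $\sum_gR_g^\theta=m$. Put
$$\rho_g=R_g^{\theta-1},\qquad \Xi_g=Z\cdot\nabla_YR_g,\qquad \mathcal I=\frac1m\sum_g\rho_gI_g .$$
Jensen's inequality gives $\bar\rho\ge1$. By (19), $\bar J\le\mathcal I$ and $\bar I\le C\mathcal I$. The chain rule gives
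$$\mathcal A\Phi=\frac1m\sum_g\rho_g\mathcal AR_g-\frac{1-\theta}{2m}\sum_g\frac{\rho_g}{R_g}\mathbb E\Xi_g^2-\frac\theta2\,\mathbb E\Big(\frac1m\sum_g\rho_g\Xi_g\Big)^2.\tag{21}$$
We estimate the three losses in (20) and (21) in turn.

First, fix $\zeta\in(0,1)$. If $R_g<\zeta$, then $\rho_gJ_g\le C\sqrt\zeta$. Otherwise $\rho_g\le\zeta^{\theta-1}$. Hence
$$\frac1m\sum_g\rho_g(\bar J-J_g)\ge-(\zeta^{\theta-1}-1)\,\mathcal I-C\sqrt\zeta .$$

Second, split $\Xi_g=\Xi'_g+\Xi''$ according to $R_g=Q_g+\tau\mathcal Q$. For $i\in\mathcal P_{gA}$ we have $(\partial Q_g/\partial Y_i)^2\le4c_AQ_g$, and different $g$ involve disjoint sets of particles. Thus (13) and (17) give, for all real $\alpha_g$,
$$\mathbb E\Big(\sum_g\alpha_g\Xi'_g\Big)^2\le8h\sum_g\alpha_g^2Q_gI_g,\qquad\mathbb E\,\Xi''^2\le Ch\tau^2\mathcal Q\|x\|^2=o(h)\,\tau\mathcal Q\min_gI_g .$$
In particular $\mathbb E\Xi_g^2\le ChR_gI_g$, so the second term of (21) costs at most $C(1-\theta)h\mathcal I$.

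Third, the normalization gives $R_g\le m^{1/\theta}$ and $\bar\rho\,\tau\mathcal Q\le1$. The last term of (21) therefore costs at most
$$\frac{Ch}{m^2}\sum_gR_g^{2\theta-1}I_g+o(h)\,\bar\rho\min_gI_g\le\big(Cm^{1-1/\theta}+o(1)\big)h\mathcal I .$$
This is where $\theta<1$ is needed: it makes the loss due to localization small when $m$ is large.

Altogether,
$$\frac{\mathcal A\Phi}h\ge2\mu-C\sqrt\zeta+\Big[\frac\eta2-(\zeta^{\theta-1}-1)-C(1-\theta)-Cm^{1-1/\theta}-o(1)\Big]\mathcal I,$$
where $C$ does not depend on $\zeta$, $\theta$ or $m$. Given $\mu'<\mu$, choose $\zeta$ small, then $\theta$ close to one, then $m$ large. We obtain
$$\mathcal A\Phi\ge2\mu'h.\tag{22}$$

It remains to allow for the motion of the momenta. Group the intervals of length $L$ into windows of $n_0=\lceil N^{2/5}\rceil$ intervals. Select new packets a time $\ell$ before each window begins. If the configuration is then atypical, use $\Phi=\ln\|w\|^2$ for that window.

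By Lemma 1(a), it is likely that no momentum changes during a window by more than $n_0O_L(N^{-1/2})=o(\sigma)$. So at each step, (15) and (22) apply outside an event of negligible probability. By (14), changing $\Phi$ between windows costs $O(\ln N)=o(n_0h)$, because $n_0h\ge N^{1/15}$. Summing as in (18),
$$N^{1/3}\,\mathbb E[\lambda\mathbf 1_E]\ge\mu'\,\mathbb P(E)-o(1)$$
for every event $E$. Hence $\mathbb E(\mu'-N^{1/3}\lambda)_+\to0$ for every $\mu'<\Lambda$. Together with the upper bound, this proves the theorem. ∎

Formula (1) can be compared with the estimates proposed for the isolated system. At high temperature it becomes $(\pi/8T)^{1/6}$. The cumulant calculation of Ref. [6] gives $(\pi/16T)^{1/6}$, which is what one obtains by replacing the maximum in (8) by a thermal average. The ratio of the two is $2^{1/6}\approx1.12$. The geometric estimate [4] decays instead as $T^{-1/2}$. Near the transition, (1) diverges with exponent $2/3$, whereas the formulas of Refs. [6] and [4] extrapolate to $1/3$ and $3/2$. Here the limit $N\to\infty$ is taken before $T\to1/2$.

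We finally turn to low energies, where Ref. [2] proposed the law $\lambda\sim\sqrt U$. No noise is needed for this part.

**Proposition.** *Let $\sigma=0$, $N\ge2$ and $T>0$, and let $U=\mathbb EH/N$ in the Gibbs measure. Then $\mathbb E\lambda\le4U(1+\ln2N)$. Moreover, $\lambda\le H$ on every orbit.*

*Proof.* Put $V_i=N^{-1}\sum_j[1-\cos(q_i-q_j)]$, so that $\sum_iV_i=2V$ and $V_i\le V$. On the subspace $\sum x_j=0$,
$$0\le x\cdot(1-V'')x=\frac1{2N}\sum_{i,j}[1-\cos(q_i-q_j)](x_i-x_j)^2\le2\|x\|^2\max_iV_i .$$
Since $\frac d{dt}\|v\|^2=2y\cdot(1-V'')x$, it follows that $\frac d{dt}\ln\|v\|\le\max_iV_i\le H$. By stationarity, $\mathbb E\lambda\le\mathbb E\max_iV_i$.

Let $V_i^{\min}$ be the minimum of $V_i$ over $q_i$. Trying $q_i=q_j$ and averaging over $j\ne i$ gives $V_i^{\min}\le2V/(N-1)\le4V/N$.

Given the other angles, $(V_i-V_i^{\min})/T=s(1-\cos\psi)$, where $s\ge0$ and $\psi$ has density $\propto e^{-s(1-\cos\psi)}$. Substitute $\psi=2\psi'$ and use $1-\cos2\psi'\ge2(1-\cos\psi')$ for $|\psi'|\le\pi/2$. This gives $\mathbb Ee^{(V_i-V_i^{\min})/2T}\le2$. By Jensen's inequality,
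$$\mathbb E\max_i(V_i-V_i^{\min})\le2T\ln2N .$$
The claim follows from $T\le2U$ and $\mathbb EV\le NU$. ∎

A square-root law may thus describe an intermediate range of energies, but it cannot persist as $U\to0$ at fixed $N$.

To summarize, we have proved the $N^{-1/3}$ law of the homogeneous phase, with its exact prefactor, under a noise that vanishes in the continuum limit. The fluctuations that drive the instability are the finite-size fluctuations of the mean field. The noise serves to decorrelate the phases and disappears from the result. Our proof requires this decorrelation to be much faster than the Lyapunov time $N^{1/3}$. Whether the same prefactor, or a lower bound of the same order, holds at $\sigma=0$ is not settled here.
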